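\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Inflation from Back-reacted Warped Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In DBI inflation a warped throat imposes a speed limit on a brane and lets it inflate on a steep potential. The Hubble expansion deforms the throat, and it has been an open question whether this can be tuned away. We show that in any ten-dimensional throat obeying the null energy condition, radial motion at the speed limit lasts at most $\sqrt{8/3}\,\ln(h_{\rm UV}/h_{\rm IR})+4.134$ e-folds, where $h$ is the warp factor. This holds for any potential, bulk matter and angular geometry, and both constants are optimal. With the observed tilt it leaves about four e-folds. We then find an exact solution that escapes the bound, in which a probe brane follows a helical geodesic of a Ricci-flat throat. It is an attractor with constant Lorentz factor, unlimited classical duration and a power-law spectrum that can fit the data. Its potential and the stabilization of the ultraviolet end are assumed.
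\end{abstract}

\maketitle

\section{Introduction}

Inflation needs a scalar field that stays at high potential energy for many Hubble times. A flat potential can arrange this, but flat potentials are hard to obtain in supergravity. DBI inflation \cite{ST,AST,Chen04,Chen05} offers another way. The inflaton is the position of a brane in a warped throat, and the brane cannot outrun light, which moves slowly where the warp factor $h$ is small. In the infrared (IR) model of Ref.~\cite{Chen05} the brane climbs out of a throat $h=r/R$ under the potential $V=V_0-\frac12\beta H^2r^2$. For a throat of charge $N$ that work found of order $\sqrt N$ e-folds, with spectral index $n_s-1=-4/N_e$. The same duration was used when the model was compared with observations \cite{Bean}.

These results insert four-dimensional de Sitter (dS) space into a throat that was solved for Minkowski space. Following a remark of Maldacena, Chen later showed that the Einstein equations generically deform the throat just where DBI inflation should take place \cite{Chen08}. He called this the $h$-problem and studied it for AdS and power-law throats. He proposed that it could be removed by a tuning of about one percent, using either bulk fields or operators at the ultraviolet (UV) end, and left the construction open. We know of no later construction or general obstruction.

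In this paper we determine how much inflation a throat can give once this back-reaction is included exactly. There are two results.

The first is a sharp bound. If the brane moves radially with at least a fraction $v_0$ of the limiting speed, and the null energy condition (NEC) holds along its path, then in ten dimensions
\be
v_0N_e\le\sqrt{\tfrac83}\,\ln\frac{h_{\rm UV}}{h_{\rm IR}}+C,\qquad C=4.1338\ldots
\label{main}
\ee
The dependence on the warping is therefore logarithmic, where Ref.~\cite{Chen05} had a power. No tuning compatible with the NEC can restore the radial model.

The second is that long DBI inflation is still compatible with the ten-dimensional Einstein equations. We give an exact solution in which the brane winds around the throat as it climbs. Along its path the potential has the hilltop form of Ref.~\cite{Chen05}, but the Lorentz factor is constant and the tilt can take the observed value.

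That the NEC restricts dS compactifications is well known \cite{SW,LM}. De Luca, De Ponti, Mondino and Tomasiello wrote the restriction as a lower bound on a weighted Ricci tensor of negative effective dimension \cite{DLT,DDMT}. Our starting inequality is one component of theirs. Length estimates of Myers type exist for weighted Ricci tensors, but they do not give (\ref{main}). The estimate of Wei and Wylie \cite{WW} needs a stronger curvature condition than the NEC provides. That of Wylie and Yeroshkin \cite{WY} applies, and gives $4.06\,(h_{\rm UV}/h_{\rm IR})^{16/5}$ on the right-hand side, which is too weak to constrain the model of Ref.~\cite{Chen05}. Angular motion and spiral valleys have been used to prolong inflation in Refs.~\cite{Spin,Dante}. Single-field DBI solutions with constant Lorentz factor appear in Refs.~\cite{Spalinski,KT}, where the warp factor is a free function. Here it solves the Einstein equations.

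Section~\ref{SecFocus} sets up the problem and derives the focusing inequality. Section~\ref{SecRadial} proves the bound, shows that it is sharp and applies it. The helical model is the subject of Sec.~\ref{SecHelix}. Appendix~\ref{AppTime} treats time-dependent throats, and Appendix~\ref{AppQuad} derives the quadratic action of the helical model.

\section{Warped space in the inflationary background}
\label{SecFocus}

\subsection{The speed limit}

We write a general warped dS background in $D$-dimensional Einstein frame as
\be
ds_D^2=h^2(y)\left[-dt^2+a^2d{\bf x}^2+\bar g_{mn}(y)\,dy^mdy^n\right],\qquad a=e^{Ht}.
\label{metric}
\ee
Lengths in $\bar g$ are light travel times, and we call them optical lengths. A probe 3-brane at $y^m(x)$ has the action
\be
S=-T_3\int d^4x\,a^3\left[h^4\sqrt{\det\left(\delta^\mu_\nu+\bar g_{mn}\partial^\mu y^m\partial_\nu y^n\right)}+U(y)\right].
\label{action}
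\ee
Reference~\cite{Chen05} has $U=V-h^4$ and optical line element $ds=|dr|/h^2$.

A homogeneous brane has speed $v=|\dot y|<1$ in the metric $\bar g$, and Lorentz factor $\gamma=(1-v^2)^{-1/2}$. If it traverses a path of optical length $L$ once, with $v\ge v_0$, then
\be
N_e=H\int\frac{ds}{v}\le\frac{HL}{v_0}.
\label{Ne}
\ee
In DBI inflation $v$ is close to one, so $N_e\approx HL$. The potential decides whether the brane becomes relativistic, but the duration is a property of the geometry.

We call a path \emph{radial} if near it
\be
\bar g=ds^2+g_{ab}(s,\theta)\,d\theta^ad\theta^b,
\label{radial}
\ee
with $g_{ab}$ nondegenerate and the path at fixed $\theta$. No symmetry is required of $g_{ab}$ or $h$. The definition covers the radial lines of AdS and conifold throats. By using geodesic polar coordinates it also covers every geodesic segment without conjugate points, and hence every shortest path.

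\subsection{The focusing inequality}

Our one dynamical assumption is that
\be
R_{MN}k^Mk^N\ge0\quad\hbox{on the path},\qquad k=\partial_t+\partial_s.
\label{NEC}
\ee
By the Einstein equations this follows from the NEC. It holds for a cosmological constant of either sign, for scalars with positive kinetic terms and any potential, for $p$-form fields and for branes of positive tension. Orientifold planes violate the NEC, but this matters only if they lie on the path. So (\ref{NEC}) holds in any throat described by type II supergravity, however the dS vacuum is achieved in the rest of the compactification.

Let $u=1/h$, and let hats refer to the product metric in the brackets of (\ref{metric}). For a null vector, the conformal transformation of the Ricci tensor is
\be
R_{MN}k^Mk^N=\hat R_{MN}k^Mk^N+\frac{D-2}{u}\,k^Mk^N\hat\nabla_M\hat\nabla_Nu .
\label{conformal}
\ee
Write a prime for $\partial_s$, and set $K^a{}_b=\frac12g^{ac}g'_{cb}$ and $K=K^a{}_a$. Then $\hat R_{tt}=-3H^2$ and $\hat R_{ss}=-K'-K^a{}_bK^b{}_a$. The last term of (\ref{conformal}) is $(D-2)u''/u$, because the $s$-lines are geodesics. Since $K^a{}_bK^b{}_a\ge K^2/(D-5)$, we find for $D\ge6$
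\be
(D-2)\frac{u''}{u}-K'-\frac{K^2}{D-5}\ge3H^2 .
\label{focus}
\ee
The three expanding directions use up a fixed amount of null curvature, $3H^2$. The warping or the angular geometry has to supply it.

It is convenient to define the constants
\be
\kappa=\sqrt{\frac{D-2}{3}},\qquad \sigma=\sqrt{\frac{D-5}{3}},\qquad \kappa^2-\sigma^2=1,
\ee
and two dimensionless functions along the path,
\be
z=\frac{\kappa}{H}\frac{u'}{u},\qquad x=\kappa z-\frac{K}{3H}.
\label{zx}
\ee
Then $(D-2)u''/u=3\kappa Hz'+3H^2z^2$. The derivative $z'$ cancels in (\ref{focus}), which becomes
\be
\frac{x'}{H}\ge Q(x,z)\equiv1+\frac{x^2-2\kappa xz+z^2}{\sigma^2}.
\label{riccati}
\ee
Without warping, $z=0$, this drives $x$ from $-\infty$ to $+\infty$ within an optical length $\pi\sigma/H$. Warping can delay the blow-up, and we now find by how much.

\section{Radial DBI inflation}
\label{SecRadial}

\subsection{The number of e-folds}

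Suppose first that $h$ is monotonic along the path. Orient $s$ toward the IR, so that $z\ge0$, and let $\Delta=\ln(h_{\rm UV}/h_{\rm IR})$ be the change of $\ln h$ between the endpoints. Then
\be
H\int_0^L(1-z)\,ds=HL-\kappa\Delta .
\label{budget}
\ee
We want a positive function $G(x)$ with $Q\ge(1-z)G$ for every $z\ge0$, since (\ref{riccati}) will then bound (\ref{budget}) by $\int dx/G$. Take
\be
p(x)=\max\left(0,\,1-|x-\kappa|\right),\qquad G(x)=1+\frac{x^2-p^2}{\sigma^2}.
\ee
Because $\kappa>1$ we have $p\le|x|$, so $G\ge1$. Expanding and using $\sigma^2=\kappa^2-1$ gives the identity
\be
\sigma^2\left[Q-(1-z)G\right]=(z-p)^2+z\left[(x-\kappa)^2-(1-p)^2\right].
\label{identity}
\ee
The last bracket vanishes for $|x-\kappa|\le1$. Elsewhere it equals $(x-\kappa)^2-1>0$. Hence $Q\ge(1-z)G$, with equality when $z=p(x)$.

Dividing (\ref{riccati}) by $G$ and integrating along the path, we obtain
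\be
HL\le\kappa\Delta+C,\qquad C=\int_{-\infty}^{\infty}\frac{dx}{G(x)} .
\label{bound}
\ee
The integral is elementary, because
\be
G=\begin{cases}2(x+1)/(\kappa+1), & \kappa-1\le x\le\kappa,\\ 2(x-1)/(\kappa-1), & \kappa\le x\le\kappa+1,\\ 1+x^2/\sigma^2, & \hbox{otherwise.}\end{cases}
\ee
The three pieces give
\be
C=\frac{\kappa+1}{2}\ln\frac{\kappa+1}{\kappa}+\frac{\kappa-1}{2}\ln\frac{\kappa}{\kappa-1}+\sigma\left(\pi-\arctan\frac1\sigma\right).
\ee
For $D=10$ we have $\kappa=\sqrt{8/3}$ and $C=4.1338$. Together with (\ref{Ne}), this proves (\ref{main}).

If $h$ is not monotonic, we use $Q(x,z)\ge Q(|x|,|z|)\ge(1-|z|)\,G(|x|)$. Then (\ref{bound}) holds with $\Delta$ replaced by the total variation $\int|d\ln h|$, and with $C$ replaced by $2C-\pi\sigma$, which is $4.212$ in ten dimensions.

In five dimensions there are no angular directions, and (\ref{NEC}) reads $u''\ge H^2u$. If $u'(0)\ge0$ this gives $u\ge u(0)\cosh Hs$, so $HL\le\Delta+\ln2$. This agrees with the $\sigma\to0$ limit of (\ref{bound}).

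\subsection{Throats that saturate the bound}

We now show, for $D\ge7$, that neither $\kappa$ nor $C$ can be lowered. Fix $0\le\tau<1$ and set $z=\tau p(x)$. By (\ref{identity}), $Q\ge(1-z)G>0$, so we can solve $x'=HQ$ from $x=-X$ to $x=X$ for any large $X$. Equation (\ref{zx}) then determines $h(s)$ and $K(s)$. Define $b(s)$ by $K=(D-5)b'/b$, and take
\be
\bar g=ds^2+b_0^2\,b^2(s)\,d\Omega_{D-5}^2 .
\ee
The curvature is bounded, and the corners of $p$ can be smoothed at arbitrarily small cost.

These throats obey the NEC for all null vectors. For a null vector whose internal part is a unit vector $e$, Eq.~(\ref{conformal}) gives
\be
R_{MN}k^Mk^N=\bar R_{ee}+(D-2)\frac{\bar\nabla_e\bar\nabla_eu}{u}-3H^2 .
\ee
This form in $e$ has no mixed radial-angular part, and it vanishes for radial $e$ by construction. For angular $e$ it is $(D-6)/(b_0b)^2$ plus bounded terms independent of $b_0$, so it is positive for small $b_0$. Purely four-dimensional null vectors give zero.

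As $X\to\infty$,
\be
\kappa\Delta=\int\frac{z\,dx}{Q},\qquad HL-\kappa\Delta\to\int\frac{(1-z)\,dx}{Q}.
\label{family}
\ee
The first integral is continuous in $\tau$ and vanishes at $\tau=0$. It diverges as $\tau\to1$, because its integrand tends to $p/[(1-p)G]$, which is not integrable at $x=\kappa$. So every $\Delta$ is realized.

The second integrand is at most $1/G$, and tends to $1/G$ for $x\ne\kappa$. The second integral therefore tends to $C$. It is also never less than $\pi\sigma$, because
\be
\sigma^2\left[Q-(1-z)\left(1+\frac{x^2}{\sigma^2}\right)\right]=z\left[z-p(2-p)\right]\le0
\ee
for $z=\tau p$.

Let $L_{\max}(\Delta)$ be the supremum of the radial length over all throats obeying the NEC. In ten dimensions we have shown that, for every $\Delta\ge0$,
\be
4.055<HL_{\max}(\Delta)-\sqrt{\tfrac83}\,\Delta\le C<4.134,
\ee
and that $C$ is approached at large $\Delta$. The largest possible duration is thus known to better than a tenth of an e-fold.

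\subsection{Consequences for the models}

From now on $D=10$.

\medskip
{\bf Case A:} Keep the warp factor $h=r/R$ of Ref.~\cite{Chen05}, and let the angular geometry adjust freely. Then $s=R^2/r$ and $u''=0$. Equation (\ref{focus}) becomes $-K'\ge3H^2+K^2/5$, so
\be
HL\le\int_{-\infty}^{\infty}\frac{H\,dK}{3H^2+K^2/5}=\pi\sqrt{\tfrac53}\approx4.06 .
\ee
If the angular geometry is not adjusted, so that the five-manifold keeps its proper size, then $R_{MN}k^Mk^N=-3H^2$ and the NEC fails at every point.

\medskip
{\bf Case B:} Allow any monotonic profile over the range of warp factors used in Refs.~\cite{Chen05,Bean}, from $h\sim HR/\sqrt N$ to $h\sim HR$. Then $\Delta\approx\frac12\ln N$ and
\be
N_{\rm tot}\lesssim\sqrt{\tfrac23}\,\ln N+4.1 .
\ee
For the example $N=2.4\times10^9$ of Ref.~\cite{Chen05} this is $22$ e-folds, in place of $5\times10^4$.

\medskip
{\bf Case C:} Allow any monotonic profile and any range, but require the observed spectrum. At leading order in the slow variation of the background, the spectrum is \cite{GM,Chen05}
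\be
{\cal P}_{\cal R}=\frac{H^4}{4\pi^2T_3h^4v^2},\qquad\hbox{evaluated at}\quad k=aH\gamma .
\label{power}
\ee
The rest of this case holds to the accuracy of that formula. For a large and nearly constant $\gamma$ it gives $\Delta=\frac14|n_s-1|N_e$. With $n_s=0.965$ \cite{PlanckX}, the bound (\ref{bound}) becomes
\be
N_e\le\frac{C}{1-|n_s-1|/\sqrt6}\approx4.2 .
\ee
Conversely, sixty e-folds would need $\Delta>34$, so that $h^{-4}$ changes by more than $e^{136}$.

A varying Lorentz factor helps little. Let $2\le\gamma\le11.7$, where the upper value comes from the Planck limit $c_s=1/\gamma\ge0.086$ \cite{PlanckIX}. Then $v_0=\sqrt3/2$, and the stage covers a range of wavenumbers $\delta\ln k\le N_e+1.77$. Equation (\ref{power}) gives $\Delta\le\frac14(1-n_s)\,\delta\ln k-\frac12\ln v_0$. Inserting these in (\ref{main}), we find $N_e<5.1$ and $\delta\ln k<6.8$. This is less than the range $7.1$ spanned by the multipoles from $2$ to $2500$.

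\medskip
Several remarks are in order.

{\bf The proposed tunings:} Both suggestions of Ref.~\cite{Chen08} fail for radial motion. Bulk fields that obey the NEC are already included in (\ref{NEC}). Operators at the UV end change the boundary conditions of the throat, and the proof uses no boundary conditions.

{\bf Corrections:} Suppose quantum or higher-derivative effects weaken (\ref{NEC}) to $R_{MN}k^Mk^N\ge-3\eta H^2$ with $\eta<1$. The same proof gives $\sqrt{1-\eta}\,HL\le\kappa\Delta+C$. Sixty e-folds with the observed tilt have $\Delta\approx0.53$ and need $\eta>0.99$. The corrections must then be as large as the classical dS curvature term.

{\bf The UV model:} For a general scale factor, $H^2$ in (\ref{focus}) is replaced by $\ddot a/a=(1-\epsilon_H)H^2$, where $\epsilon_H=-\dot H/H^2$. If the throat is static, we may apply the inequality at the time when $H$ is largest. The right-hand side of (\ref{main}) is then divided by $\sqrt{1-\epsilon_H}$. So the bound also covers the power-law model of Refs.~\cite{ST,AST}. Appendix~\ref{AppTime} gives a bound for throats that are not static.

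{\bf Other trajectories:} If (\ref{radial}) holds throughout the throat and $h=h(s)$, then (\ref{bound}) limits the range of $s$ for any trajectory. Over sixty e-folds with $\Delta=0.53$, the mean radial velocity is below $0.084$ of the speed limit. A relativistic brane that climbs such a throat must therefore move almost entirely in the angular directions.

\section{A helical model}
\label{SecHelix}

Equation (\ref{riccati}) with equality has the fixed point $x=\kappa$, $z=1$. It is realized by
\be
\bar g=dY^2+\ell^2d\Omega_5^2,\qquad h=e^{\omega Y},\qquad \omega=\sqrt{\tfrac38}\,H,\qquad \ell=\frac{2}{\sqrt3\,H}.
\label{cone}
\ee
With $\rho=h/\omega$, the full metric is $d\rho^2+\rho^2g_9$, where $g_9$ is $\omega^2$ times the metric of dS$_4\times S^5$. Both factors of that product have Ricci curvature $3H^2$. Hence ${\rm Ric}(g_9)=8g_9$, and the cone is Ricci-flat. This vacuum solution is known \cite{Neupane,MU}. It includes the dS back-reaction exactly.

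Its optical metric is a cylinder, so helices are geodesics. A helix of small pitch is long, gains little warp factor per unit length and passes through conjugate points. It is therefore not radial, and the bound does not restrict its length.

\subsection{The inflation}

Write $d\Omega_5^2=d\chi^2+\cos^2\!\chi\,d\varphi^2+\sin^2\!\chi\,d\Omega_3^2$, so that $\cos\chi\,e^{i\varphi}$ is a lowest harmonic of the sphere. We choose the smooth, single-valued potential
\be
U=V_0-B\,h^4\cos\chi\,\cos\left(\varphi-\frac{Y\cot\alpha}{\ell}\right),\qquad B>1,\quad 0<\alpha<\frac\pi2 .
\label{potential}
\ee
It has a helical valley of pitch angle $\alpha$. The constant $V_0$ stands for the vacuum energy at the UV end, which sets $H$.

The locus $\chi=0$ is a consistent truncation by symmetry. On it we use rotated flat coordinates along and across the valley,
\be
s=Y\sin\alpha+\ell\varphi\cos\alpha,\qquad n=Y\cos\alpha-\ell\varphi\sin\alpha .
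\ee
Then $h^4=e^{\lambda Hs+cn}$, with $\lambda=\sqrt6\sin\alpha$ and $c=\sqrt6\,H\cos\alpha$. Apart from the term $V_0$, the Lagrangian of a homogeneous brane is
\be
{\cal L}=-T_3a^3h^4\left[\sqrt{1-\dot s^2-\dot n^2}-W(n)\right],\qquad W(n)=B\cos\frac{n}{\ell\sin\alpha}.
\ee

We look for a solution $s=vt$, $n=n_0$, with $v$ and $n_0$ constant. On it $h^4\propto a^{\ve}$, where $\ve\equiv\lambda v$. The two equations of motion reduce to
\be
(3+\ve)\gamma v=\lambda\left(W-\gamma^{-1}\right),\qquad W_n=-c\left(W-\gamma^{-1}\right),
\label{eom}
\ee
where $W_n=dW/dn$. Using $\gamma^{-1}+\gamma v^2=\gamma$, they become
\be
B\cos\frac{n_0}{\ell\sin\alpha}=\gamma\left(1+\frac{3v}{\lambda}\right),\qquad
B\sin\frac{n_0}{\ell\sin\alpha}=(3+\ve)H\ell\,\gamma v\cos\alpha .
\label{solution}
\ee
Squaring and adding,
\be
B^2=\gamma^2\left[\left(1+\frac{3v}{\lambda}\right)^2+(3+\lambda v)^2H^2\ell^2v^2\cos^2\!\alpha\right].
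\ee
The right-hand side increases monotonically from $1$ to $\infty$ as $v$ goes from $0$ to $1$. So for every $B>1$ and every $\alpha$ there is exactly one such $v$, and (\ref{solution}) then fixes $n_0$. The solution is exact for all $t$. However steep the potential is, the brane remains on the helix with constant $\gamma$.

To compare with Ref.~\cite{Chen05}, define $dr=h^2ds$ along the path and $V=U+h^4$. Then
\be
h^2=\tfrac12\lambda Hr,\qquad V=V_0-\tfrac12\beta H^2r^2,\qquad \beta=\tfrac32\gamma\ve+\tfrac12\lambda^2(\gamma-1).
\label{beta}
\ee
This is the same hilltop potential with a different warp factor. In Ref.~\cite{Chen05} the Lorentz factor $\gamma\approx\beta N_e/3$ grew toward the past, and the back-reaction of the brane then limited the duration. That limit is absent here. As a radial profile, $h^2=\frac12\lambda Hr$ with $\lambda<\sqrt6$ would violate (\ref{bound}) over a long enough path. On the helix it arises from a vacuum solution.

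\subsection{Density perturbations}

The fluctuations are $\delta s$, $\delta n$ and four fields $\xi$ normal to the locus $\chi=0$. Let ${\cal D}(f)=\dot f^2-(\nabla f)^2/(\gamma a)^2$. In Appendix~\ref{AppQuad} we show that their quadratic Lagrangian is
\be
{\cal L}_2=\tfrac12T_3\,a^3h^4\gamma\left[\gamma^2{\cal D}(\delta s)+{\cal D}(\delta n)+{\cal D}(\xi)+2cv\,\delta n\,\delta\dot s-m_n^2\delta n^2-m_\xi^2\xi^2\right],
\label{L2}
\ee
with
\be
m_n^2=\frac{1+3v/\lambda}{\ell^2\sin^2\!\alpha}+\frac{c^2v(3+\ve)}{\lambda},\qquad
m_\xi^2=\frac{1+3v/\lambda+v^2\cos^2\!\alpha}{\ell^2}.
\label{masses}
\ee
All modes have positive kinetic terms and sound speed $c_s=1/\gamma$, and both masses squared are positive.

For homogeneous perturbations, the $\delta s$ equation integrates to $\gamma^2\delta\dot s+cv\,\delta n=Ja^{-3-\ve}$ with constant $J$. The $\delta n$ equation is then
\be
\delta\ddot n+(3+\ve)H\delta\dot n+\left(m_n^2+\frac{c^2v^2}{\gamma^2}\right)\delta n=\frac{cvJ}{\gamma^2}\,a^{-3-\ve},
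\ee
and $\xi$ is a damped oscillator. So $\delta n$, $\xi$ and $\delta\dot s$ all decay exponentially. The helix is a local attractor, and the only surviving perturbation is a time delay $\delta t=-\delta s/v$.

As in Ref.~\cite{Chen05}, we let inflation end when the brane reaches a given position, so that the curvature perturbation is $H\delta t$. Under $t\to t+t_0$ and $k\to ke^{Ht_0}$, the Lagrangian of a Fourier mode changes only by the factor $e^{(3+\ve)Ht_0}$. In the Bunch-Davies vacuum the late-time variance of $\delta s_k$ therefore scales as $k^{-3-\ve}$. The spectrum is an exact power law,
\be
n_s-1=-\ve=-\sqrt6\,v\sin\alpha,\qquad \frac{dn_s}{d\ln k}=0 .
\ee

For small $\alpha$ the field $\delta n$ is heavy. Integrating it out changes the kinetic term of $\delta s$ by the fraction $c^2v^2/(\gamma m_n)^2$. If we neglect this, the mode functions are $\delta s_k\propto(-\tau)^\nu H^{(1)}_\nu(-k\tau/\gamma)$, where $\tau$ is now conformal time and $\nu=(3+\ve)/2$. With the standard normalization,
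\be
{\cal P}_{\cal R}=\frac{2^{2\nu-1}\Gamma(\nu)^2}{\pi}\,\frac{H^4}{4\pi^2T_3h^4v^2}\bigg|_{k=aH\gamma}.
\ee
In the same approximation the action is of single-field DBI form. At leading order in $\ve$ the bispectrum is then $f_{NL}^{\rm eq}=-\frac{35}{108}(\gamma^2-1)$ \cite{AST,CHKS}.

As an example, take $\gamma=10$ and $n_s=0.965$. The formulas above give
\be
\begin{gathered}
\alpha\approx0.0144,\qquad B\approx860,\qquad \beta\approx0.53,\qquad f_{NL}^{\rm eq}\approx-32,\\
m_\xi\approx8H,\qquad m_n\approx560H .
\end{gathered}
\ee
The sound speed $0.1$ is within the Planck limit \cite{PlanckIX}, and the neglected mixing is of order $10^{-7}$. The observed amplitude requires $T_3h^4\sim10^7H^4$. In sixty e-folds the brane makes about eight turns, and $h$ grows by a factor $1.7$. The potential is ten times more curved than a slow-roll hilltop with the same tilt. For comparison, the field-theory result of Ref.~\cite{Chen05} gives $n_s<0.934$ whenever $N_e\le60$.

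\medskip
We close this section with the limits of the construction.

{\bf Duration:} The classical solution lasts indefinitely. The field-theory treatment of the fluctuations requires $\gamma^2H\delta t\lesssim1$ \cite{Chen05}. In the example this quantity is $5\times10^{-3}$ on CMB scales and grows toward the past as $a^{-\ve/2}$. It reaches one about $300$ e-folds earlier.

{\bf The potential:} The brane is a probe, and (\ref{potential}) is postulated. Nothing above depends on the ten-dimensional Newton constant, so the gravitational back-reaction of the brane can be made small by taking that constant small. We have not embedded the model in string theory. For a D3-brane such a potential would come with five-form flux, whose stress could not be neglected. The valley is also stiff: in the example $m_n$ exceeds the scale $T_3^{1/4}h$, so $\delta n$ should be regarded as frozen.

{\bf The UV end:} A finite Planck mass requires that the throat be closed in the UV. A wall of pure positive tension does this exactly, but leaves the radius of the sphere unstable, with $m^2=-6H^2$ \cite{MU}. In our coordinates, that reference finds for this perturbation $(\Box_4+6H^2+8\omega\partial_Y+\partial_Y^2)f=0$. Since $16\omega^2=6H^2$, this is $(\Box_4+\partial_Y^2)(h^4f)=0$, which has no tachyon if the UV end holds $f=0$. Like Ref.~\cite{Chen05}, we assume a bulk that stabilizes the throat. We have not constructed one.

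\section{Concluding remarks}

We have found the largest number of e-folds that a warped throat obeying the NEC can give to a brane moving radially at the speed limit. It is $\sqrt{8/3}$ times the logarithm of the warping, plus a constant between $4.05$ and $4.14$. A nearly scale-invariant spectrum allows little warping, and leaves four or five e-folds. The $h$-problem of the radial IR and UV models therefore cannot be tuned away within supergravity.

The speed limit can still sustain long inflation if the path is not radial. The helical solution shows this in an exact vacuum throat, and it accommodates the observed tilt and the limit on non-Gaussianity. The main open problem is to derive a valley of this kind, together with a stable UV end, from a flux compactification.

\appendix

\section{Time-dependent throats}
\label{AppTime}

Here we drop the assumption of a static internal space. Consider
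\be
ds_D^2=A^2(Z)\,d{\bf x}^2+G_{IJ}(Z)\,dZ^IdZ^J,
\ee
where $G_{IJ}$ is any Lorentzian metric in $D-3$ dimensions. The path of an ultra-relativistic brane is replaced by a light ray at fixed ${\bf x}$. We take it to be radial, in the sense that it generates an ${\bf x}$-independent null hypersurface without caustics.

Let $\mu$ be an affine parameter, and suppose that $\vartheta=d\ln A/d\mu$ is positive. The number of e-folds along the ray is ${\cal N}=\int\vartheta\,d\mu$. The expansion tensor has three eigenvalues equal to $\vartheta$, and $D-5$ others. If $\Theta$ is its trace, the Raychaudhuri equation and the NEC give
\be
\frac{d\Theta}{d\mu}\le-3\vartheta^2-\frac{(\Theta-3\vartheta)^2}{D-5}.
\ee
In terms of $w=\Theta/(3\vartheta)$ this reads
\be
-\frac{dw}{d{\cal N}}\ge F(w)+w\,\frac{d\ln\vartheta}{d{\cal N}},\qquad F(w)=1+\frac{(w-1)^2}{\sigma^2}.
\ee
Now $\sigma^2F=\kappa^2+w^2-2w\ge2(\kappa-1)|w|$, so $|w|/F\le(\kappa+1)/2$. Dividing by $F$ and integrating, we obtain
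\be
{\cal N}\le\pi\sigma+\frac{\kappa+1}{2}\int|d\ln\vartheta| .
\label{timebound}
\ee
In ten dimensions the two coefficients are $4.06$ and $1.32$. The second is attained by the outgoing radial ray of (\ref{cone}).

In a static throat $A=ha$ and $d\mu=h^2dt$. For slowly varying $h$ this gives $\vartheta\approx H/h^2=2\pi\sqrt{T_3}\,\delta t$, where $\delta t$ is the typical time delay that seeds the density perturbations \cite{Chen05}. Equation (\ref{timebound}) says that $\vartheta$ cannot stay nearly constant for much more than four e-folds, whatever the time dependence of the throat. We have not computed the spectrum in a general time-dependent throat.

\section{Quadratic action for the helical model}
\label{AppQuad}

Near $\chi=0$ we use Cartesian coordinates $\xi$ with $|\xi|=\ell\chi$. Then $\cos\chi=1-\xi^2/(2\ell^2)$ to second order, and the background has $\ell\dot\varphi=v\cos\alpha$. The square root in (\ref{action}) expands as
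\be
\frac1\gamma-\gamma v\,\delta\dot s-\frac{\gamma^3}{2}{\cal D}(\delta s)-\frac\gamma2\left[{\cal D}(\delta n)+{\cal D}(\xi)\right]+\frac{\gamma v^2\cos^2\!\alpha}{2\ell^2}\,\xi^2 .
\ee
The potential contributes $W(n_0+\delta n)\cos\chi$. The factor $h^4$ is multiplied by $e^{E}$, where $E=\lambda H\delta s+c\,\delta n$. Apart from the ${\cal D}$ terms, the second-order part of ${\cal L}/(T_3a^3h^4)$ is
\be
-\frac{W+\gamma v^2\cos^2\!\alpha}{2\ell^2}\,\xi^2+\frac12W_{nn}\delta n^2+E\left(\gamma v\,\delta\dot s+W_n\delta n\right)+\frac12E^2\left(W-\gamma^{-1}\right).
\ee

The coefficient of $\delta s\,\delta n$ is $\lambda H[W_n+c(W-\gamma^{-1})]$, which vanishes by the second equation of (\ref{eom}). By the first equation, the terms in $\delta s^2$ and $\delta s\,\delta\dot s$, multiplied by $a^3h^4$, form the total derivative
\be
\frac{d}{dt}\left(\tfrac12a^3h^4\lambda H\gamma v\,\delta s^2\right).
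\ee
The coefficient of $\delta n^2$ is $\frac12W_{nn}-\frac12c^2(W-\gamma^{-1})$, with $W_{nn}=-W/(\ell\sin\alpha)^2$. The only mixing left is $c\gamma v\,\delta n\,\delta\dot s$. Substituting $W=\gamma(1+3v/\lambda)$ gives (\ref{L2}) and (\ref{masses}).

\end{document}
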